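# Non-abelian cohomology and homotopy types of spaces in synthetic Stone duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherubini, Coquand, Geerligs and Moeneclaey proved in synthetic Stone duality that $H^1(X,\mathbb Z)$ of a compact Hausdorff space is Čech cohomology, and deduced Brouwer's theorem for the disc. From the same four axioms we prove a non-abelian version in all degrees, with coefficients in arbitrary overtly discrete $n$-types. We then show that the homotopy theory of polyhedra, defined with the real interval, agrees with the homotopy theory given by identity types. In particular, real spheres and higher inductive spheres have the same homotopy groups. We also obtain the Eilenberg–Montgomery theorem for balls of every dimension.

## 1. Introduction

Synthetic Stone duality (SSD) [1] is homotopy type theory with four axioms: Stone duality, "surjections are formal surjections", local choice, and dependent choice. We work in SSD with no further axiom.

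Write $\mathbb I=[0,1]$, and write $\mathbb D^d$ and $\mathbb S^d$ for the real ball and sphere. These are sets. The higher inductive sphere is $\mathsf S^d$.

### Previous results

The paper [1] proves that $H^1(S,\mathbb Z)=0$ for Stone $S$, and that $H^1(X,\mathbb Z)$ is Čech cohomology for compact Hausdorff $X$. It deduces that the $\mathbb I$-localisation of $\mathbb S^1$ is $B\mathbb Z$, and proves Brouwer's theorem for $\mathbb D^2$.

The strongest extension I know is announced by the same authors in [2]. It treats higher cohomology groups with coefficients in families of countably presented **abelian** groups. Models of SSD are constructed in [3]. Brouwer's and Kakutani's theorems in all dimensions are already known to follow from LLPO [4], which holds in SSD.

### New results

A type is *enumerable* if it merely admits a surjection from a decidable subset of $\mathbb N$. It is *overtly discrete* if it and all its iterated identity types are enumerable. For sets this is the notion of [1]. Examples include $BG$ for any overtly discrete group $G$, the types $K(G,n)$ for abelian such $G$, and all truncations of finite higher inductive cell complexes (Lemma 3.1).

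Let $\eta:Y\to L_nY$ be the reflection into $\mathbb I$-local $n$-types. Here $A$ is *$\mathbb I$-local* if $A\to A^{\mathbb I}$ is an equivalence.

**Theorem A.** Let $X$ be compact Hausdorff, $n\ge0$, and $A$ a family of overtly discrete $n$-types over $X$.

1. The type $\prod_XA$ is overtly discrete.
2. If $X$ is Stone, then $\|\prod_xA_x\|_k\simeq\prod_x\|A_x\|_k$ for all $k\ge-1$.
3. For any tower $X=X_0\leftarrow X_1\leftarrow\cdots$ of compact Hausdorff spaces, $\operatorname{colim}_i\prod_{X_i}A\simeq\prod_{\lim X_i}A$.
4. Suppose $A$ is constant, and let $K_i$ be the finite nerves of any presentation of $X$ (§6). Then
$$A^X\simeq\operatorname{colim}_i A^{L_n|K_i|}.$$
The type $L_n|K_i|$ is built by attaching one higher inductive cell per simplex, $n$-truncating after each attachment.

Call $Y$ an *ENR* if it is a retract of an open subset of some $\mathbb R^N$. Spheres and finite polyhedra are ENRs. Let $P_Y(y,y')$ be the type of maps $\mathbb I\to Y$ with endpoints $y,y'$. Let $\pi_k^{\rm top}$ and $[X,Y]$ denote homotopy groups and homotopy classes defined using $\mathbb I$.

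**Theorem B.** Let $Y$ be an ENR and $n\ge0$.

1. The type $L_nY$ is overtly discrete. Moreover $L_n\mathbb S^d\simeq\|\mathsf S^d\|_n$.
2. We have $L_{n-1}P_Y(y,y')\simeq(\eta y=_{L_nY}\eta y')$, and $\pi_k^{\rm top}(Y,y)\cong\pi_k(L_nY,\eta y)$ for $k\le n$. In particular,
$$\pi_k^{\rm top}(\mathbb S^d)\cong\pi_k(\mathsf S^d)\quad\text{for all }k,d.$$
3. For every finite polyhedron $X$ of dimension at most $n$, we have $[X,Y]\cong\|L_nX\to L_nY\|_0$.

For example, Brunerie's theorem [5] now gives $\pi_4^{\rm top}(\mathbb S^3)\cong\mathbb Z/2$ in SSD.

**Theorem C.** Let $d\ge1$ and let $G$ be a nonzero overtly discrete abelian group. Let $p,f:\Gamma\to\mathbb D^d$ with $\Gamma$ compact Hausdorff. Suppose that for every fibre $F$ of $p$, the map $G\to H^0(F,G)$ is an isomorphism and $H^k(F,G)=0$ for $0<k<d$. Then $p(\gamma)=f(\gamma)$ for some $\gamma$.

As in [1], the contribution is to derive these statements internally from the axioms. Their classical counterparts are known; see [6] for Dyckhoff's theorem, and [7], [8]. I claim no novelty for Eilenberg–Mac Lane coefficients, or for the set-level cases of Theorem A, which are close to the Barton–Commelin axioms discussed in [1].

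Our main device, Lemma 3.2, is an unstable form of the dimension shifting in [1]. The idea in §7 of descending a family of shapes comes from real-cohesive type theory [9, 10]. The argument used there does not carry over to SSD (see §10), so we use convex covers instead.

## 2. Background

Existence always means mere existence. Dependent choice gives countable choice, which we use freely. For a map $q:S\to X$, write $S_x$ for its fibre over $x$.

We use the following facts from [1].

* **(S1)** Open propositions are closed under $\Sigma$ and countable disjunction. Closed propositions are closed under $\Sigma$, countable conjunction and finite disjunction. Negation exchanges the two classes, and both are $\neg\neg$-stable. So finite case distinctions are allowed when the goal is open or closed. On $\mathbb R$, the relation $<$ is open and $\le$ is closed and total.
* **(S2)** Stone spaces are the closed subsets of $2^{\mathbb N}$, or equivalently the limits of towers of finite sets. Their closed subsets are countable intersections of decidable subsets, and their open subsets are countable unions of decidable subsets. Disjoint closed subsets are separated by a decidable subset.
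* **(S3)** If $S=\lim S_i$ with $S_i$ finite, then $\mathbb N^S=\operatorname{colim}\mathbb N^{S_i}$. So $\mathbb N^S$ is overtly discrete, and its elements are bounded.
* **(S4)** A compact Hausdorff space is a set with closed equality that admits a surjection from a Stone space; $\mathbb I$ is one. Over such a space, $\forall$ preserves open propositions and $\exists$ preserves closed ones. An open subset containing the intersection of a decreasing sequence of closed subsets contains one of them.
* **(S5)** (Local choice.) If $X$ is compact Hausdorff and every $B_x$ is merely inhabited, there are a Stone space $S$, a surjection $q:S\to X$, and an element of $\prod_sB_{q(s)}$.

Compact Hausdorff spaces are stable under closed subsets and finite sums. By countable choice they are stable under countable products.

We also use these results of homotopy type theory.

* **(H1)** [11] Sequential colimits commute with $\Sigma$-types and identity types, and preserve $n$-types.
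* **(H2)** A union of two subtypes is their pushout over the intersection. An increasing union is a sequential colimit.
* **(H3)** [12] The operator $L_n$ is nullification at $\mathbb I$ and $\mathsf S^{n+1}$, hence a modality. Modal types are closed under $\Sigma$, $\Pi$ and identity types. Sections of a modal family over $L_nY$ are equivalent to sections over $Y$. The fibres of $\eta$ are $L_n$-contractible, and a map with $L_n$-contractible fibres is an $L_n$-equivalence. Since $L_{-1}$ is propositional truncation, $\eta$ is surjective.
* **(H4)** (Wärn's zigzag theorem [13], formalised in [14].) Let $D$ be the pushout of $B\leftarrow A\to C$, and let $b:B$. Start with the span $1\leftarrow0\to0$ over it, where $1$ maps to $b$. Alternately apply the operation
$$(Q\leftarrow P\to R)\ \mapsto\ \big(Q\leftarrow Q\times_BA\to(Q\times_BA)\sqcup_PR\big)$$
and its mirror image. The sequential colimits of the left and right terms are $1\times_DB$ and $1\times_DC$.

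**Lemma 2.1.** Let $X$ be compact Hausdorff, and let $Q(x,i)$ be arbitrary propositions with $Q(x,i)\to Q(x,i+1)$. If $\forall x\,\exists i\,Q(x,i)$, then $\exists i\,\forall x\,Q(x,i)$.

*Proof.* By (S5), choose $i$ as a function on a Stone cover. This function is bounded by (S3). ∎

**Lemma 2.2.** Let $Z$ be closed in a Stone space $S$, and let $(U_j)_{j:\mathbb N}$ be an open cover of $Z$. There is $c:S\to\mathbb N$ with $z\in U_{c(z)}$ for all $z\in Z$.

*Proof.* Write each $U_j$ as a countable union of decidable subsets of $Z$, and list all these subsets. Taking the first one that contains $z$ defines $c$ on $Z$. This function is bounded. By (S2), each of its level sets is the trace of a decidable subset of $S$. Extend $c$ using the first of these finitely many subsets that contains $s$, and by $0$ if there is none. ∎

## 3. Overtly discrete types

Let $\mathcal C_0$ be the class of enumerable types. Let $\mathcal C_{k+1}$ be the class of enumerable types whose identity types lie in $\mathcal C_k$. A type is overtly discrete when it lies in every $\mathcal C_k$. A proposition is overtly discrete exactly when it is open.

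**Lemma 3.1.** Overtly discrete types are closed under identity types, $\Sigma$-types, retracts, truncations, sequential colimits and pushouts.

*Proof.* Identity types are immediate. We show by induction on $k$ that $\mathcal C_k$ is closed under the other operations.

For $k=0$, closure under $\Sigma$ follows by choosing enumerations of the fibres over an enumeration of the base. Each remaining construction receives a surjection from a finite or countable sum of its inputs.

For the inductive step, identity types of $\Sigma$-types, retracts, truncations and sequential colimits are respectively $\Sigma$-types, retracts, truncations and sequential colimits of identity types.

It remains to treat a pushout $D$ of $B\leftarrow A\to C$ with $A,B,C\in\mathcal C_{k+1}$. Pullbacks of $\mathcal C_k$-types over $B$ or $C$ lie in $\mathcal C_k$. By induction, all terms in (H4) therefore lie in $\mathcal C_k$, and so do $1\times_DB$ and $1\times_DC$. So do their fibres over points of $B$ and $C$, which are the identity types of $D$ from $b$ to those points. The same holds starting from a point of $C$. Since $B+C\to D$ is surjective, $D\in\mathcal C_{k+1}$. ∎

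For $\sigma:T\to A$, define
$$E(\sigma)=\sum_{a:A}\prod_{t:T}(a=\sigma t).$$
This is the fibre over $\sigma$ of the constant-function map $A\to A^T$.

**Lemma 3.2.** For $t_0:T$,
$$E(\sigma)\simeq\sum_{h:\prod_t(\sigma t_0=\sigma t)}(h(t_0)=\mathrm{refl}).$$
In particular, if $T$ is merely inhabited and $A$ is an $n$-type with $n\ge-1$, then $E(\sigma)$ is an $(n-1)$-type.

*Proof.* To $(a,h)$ adjoin the contractible datum of a path $p:a=\sigma t_0$ with $h(t_0)=p$. Then contract the pair $(a,p)$. ∎

## 4. Stone spaces

**Lemma 4.1.** Let $A$ be a family of overtly discrete sets over a Stone space $S$.

1. If every $A_s$ is merely inhabited, so is $\prod_SA$.
2. Every section over a closed subset $Z$ extends to a decidable subset containing $Z$.
3. The set $\prod_SA$ is overtly discrete.

*Proof.* We first construct decidable subsets $D_j\subseteq S$ and sections $a_j$ over $D_j$, for $j:\mathbb N$, such that every element of every $A_s$ is some $a_j(s)$.

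Local choice gives a Stone cover $p:T\to S$ and surjections $e_t:\mathbb N\to A_{pt}+1$. For $c:T\to\mathbb N$, let $U_c$ be the set of $s$ such that $t\mapsto e_t(c(t))$ is constant on $T_s$ with value in $A_s$. It is open by (S4). The common value defines a section of $A$ over $U_c$.

Given $a:A_s$, the open sets $\{t\in T_s:e_t(j)=a\}$ cover $T_s$. By Lemma 2.2 there is $c$ such that $s\in U_c$ and the corresponding section takes the value $a$ at $s$. Now enumerate $\mathbb N^T$ and write each $U_c$ as a countable union of decidable sets. This gives the pairs $(D_j,a_j)$.

For any $c:S\to\mathbb N$, the formula $a^c(s)=a_{c(s)}(s)$ defines a section over the decidable set $D^c=\{s:s\in D_{c(s)}\}$.

(1) The $D_j$ cover $S$, so Lemma 2.2 gives $c$ with $D^c=S$.

(2) Given a section $f$ over $Z$, the open sets $\{z\in Z\cap D_j:a_j(z)=f(z)\}$ cover $Z$. Lemma 2.2 gives $c$ such that $a^c$ extends $f$.

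(3) Taking $Z=S$ shows that $c\mapsto a^c$ is a surjection from the open subset $\{c:D^c=S\}$ of $\mathbb N^S$ onto $\prod_SA$. Equality of sections is open by (S4). ∎

**Proposition 4.2.** Let $A$ be a family of overtly discrete $n$-types over a Stone space $S$.

* $(a_n)$ If every $A_s$ is merely inhabited, so is $\prod_SA$.
* $(b_n)$ The type $\prod_SA$ is overtly discrete.

*Proof.* We use induction on $n$, for all $S$ at once. Lemma 4.1 covers $n\le0$. Let $n\ge1$.

$(a_n)$ By $(a_0)$, choose a section of $\|A\|_0$. Replacing each $A_s$ by the chosen component, we may assume it is connected. Local choice gives a Stone cover $T\to S$ and maps $\sigma_s:T_s\to A_s$.

We claim that each $E(\sigma_s)$ is a merely inhabited, overtly discrete $(n-1)$-type. This claim is a proposition, so we may pick $t_0:T_s$. The types $\sigma_st_0=\sigma_st$ are merely inhabited, overtly discrete $(n-1)$-types, indexed by the Stone space $T_s$. By $(a_{n-1})$ their product has an element $h$, and then $(\sigma_st_0,h):E(\sigma_s)$. By $(b_{n-1})$ their product is overtly discrete. Lemmas 3.1 and 3.2 now give the claim.

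Applying $(a_{n-1})$ over $S$ gives a section of $s\mapsto E(\sigma_s)$. Its first component is a section of $A$.

$(b_n)$ The identity types of $\prod_SA$ are overtly discrete by $(b_{n-1})$. The map $\|\prod_SA\|_0\to\prod_S\|A\|_0$ is surjective by $(a_n)$ and injective by $(a_{n-1})$. Its target is enumerable by $(b_0)$. Countable choice lifts an enumeration to $\prod_SA$. ∎

**Proof of Theorem A(2).** A product over a Stone space of $k$-connected overtly discrete $n$-types is $k$-connected. Indeed, it is merely inhabited by $(a_n)$, and its identity types are $(k-1)$-connected by induction on $k$.

The fibres of $\prod A\to\prod\|A\|_k$ are such products. This map is therefore $k$-connected, and its target is a $k$-type. ∎

Taking $A_s=K(G_s,m)$ recovers $H^m(S,G)=0$ for $m\ge1$. The Čech theorem of [1] also extends in its original form.

**Corollary 4.3.** Let $S\to X$ be a Stone cover of a compact Hausdorff space, and let $G$ be a family of overtly discrete groups over $X$. Then $H^1(X,G)=\|\prod_xBG_x\|_0$ is the set of cocycles
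$$g_x:S_x\times S_x\to G_x,\qquad g(s,t)g(t,u)=g(s,u),$$
modulo $g(s,t)\sim h(s)^{-1}g(s,t)h(t)$.

*Proof.* By Lemma 4.1, a family of right torsors has a section $\sigma$ over $S$. The equation $\sigma(t)=\sigma(s)g(s,t)$ defines a cocycle, and changing $\sigma$ gives exactly the stated relation. Conversely, a cocycle defines the torsors $(S_x\times G_x)/{\sim}$, where $(t,a)\sim(s,g(s,t)a)$. These constructions are mutually inverse. ∎

## 5. Compact Hausdorff spaces

**Proof of Theorem A(1).** We use induction on $n\ge-2$, the first case being trivial. Choose a Stone cover $S\to X$. The target of the restriction map $\prod_XA\to\prod_SA$ is overtly discrete by Proposition 4.2.

The fibre over $\sigma$ is $\prod_xE(\sigma|_{S_x})$. Each factor is an overtly discrete $(n-1)$-type, by Lemma 3.2 and Proposition 4.2. So the fibre is overtly discrete by induction. Closure under $\Sigma$ finishes the proof. ∎

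**Lemma 5.1.** Let $A^0\to A^1\to\cdots$ be families of $n$-types over a compact Hausdorff space $X$, with fibrewise colimit $A^\infty$. Then $\operatorname{colim}_i\prod_XA^i\to\prod_XA^\infty$ is an equivalence.

*Proof.* We use induction on $n\ge-2$, for all $X$ at once. By (H1), the action of this map on identity types is the comparison map for a sequence of families of $(n-1)$-types. So the map is an embedding.

Let $f:\prod_XA^\infty$. By Lemma 2.1 there is $i$ such that each $f(x)$ merely lifts to $A^i_x$. Local choice gives a Stone cover $S\to X$ and maps $\sigma^i_x:S_x\to A^i_x$ lifting the constant map at $f(x)$. Let $\sigma^j_x$ be the composite into $A^j_x$, for $i\le j\le\infty$.

By (H1), and the induction hypothesis for identity types over $S_x$,
$$\operatorname{colim}_jE(\sigma_x^j)\simeq E(\sigma_x^\infty).$$
The right-hand family has a section with first component $f$. The $E(\sigma^j_x)$ are $(n-1)$-types. By induction this section lifts to some finite stage $j$, and its first component then lifts $f$. ∎

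**Proof of Theorem A(3).** For a class of towers closed under dropping initial terms, it suffices to prove that the comparison map is always surjective. Induction on $n$ and (H1) then show that it is an embedding.

*Step 1: decreasing closed subsets $Z_i$ of a Stone space $Z_0$.* Let $f$ be a section over $Z=\bigcap Z_i$. By Lemma 4.1(2), its image in $\|A\|_0$ extends to a decidable set $D\supseteq Z$. By Proposition 4.2, this extension lifts to a section $g$ of $A$ over $D$.

On $Z$, the sections $f$ and $g$ are pointwise merely equal. Hence they are merely equal, again by Proposition 4.2. Finally, some $Z_i$ is contained in $D$ by (S4).

*Step 2: decreasing closed subsets $Z_i$ of a compact Hausdorff space $Z_0$.* Fix $x:Z_0$. The propositions $x\in Z_i$ are closed subsets of the one-point space. Step 1 gives
$$\operatorname{colim}_i\big((x\in Z_i)\to A_x\big)\simeq\big((x\in Z)\to A_x\big).$$
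Take the product over $x$ and apply Lemma 5.1.

*Step 3: general towers.* Replace $X_i$ by $X_i+1$, and extend $A$ by the unit type. This changes none of the products, and gives each $X_i$ a point $*$.

Let $Z_i\subseteq\prod_lX_l$ be the closed set of sequences that are compatible with the tower up to index $i$. Then $X_\infty=\lim X_i$ equals $\bigcap Z_i$. By Step 2, a section $f$ over $X_\infty$ extends to a section $g$ over some $Z_i$. Put
$$W_j=\{(x,z)\in X_\infty\times Z_i:\ x_l=z_l\text{ for all }l\le j\}.$$
The family $f(x)=g(z)$ is defined on $W_0$. It has a section on $\bigcap W_j$, which is the diagonal. By Step 2 it has a section on some $W_j$ with $j\ge i$.

Define $s:X_j\to Z_i$ by using the tower maps in coordinates $\le j$ and $*$ in the others. Then $(x,s(x_j))\in W_j$ for all $x:X_\infty$. So $g\circ s$ is a section over $X_j$ whose pullback is $f$. ∎

## 6. Shapes and the Čech theorem

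**Proposition 6.1.** Every overtly discrete $n$-type $A$ is $\mathbb I$-local.

*Proof.* By induction on $n$, the identity types of $A$ are local, so $A\to A^{\mathbb I}$ is an embedding.

Let $f:\mathbb I\to A$ and $t:\mathbb I$. The family $x\mapsto(f(t)=f(x))$ has a section over $\{t\}$. By Theorem A(3) it has one over some set $\{x:|x-t|\le2^{-i}\}$. By Lemma 2.1, we can take $i$ independent of $t$.

Thus $f$ is merely constant on each interval of a finite subdivision. Suppose $f$ is constant on $[0,r]$ and on $[r,r']$. Adjust the second homotopy by a path so that the two agree at $r$. They then glue by (H2). Hence $f$ is merely constant on $\mathbb I$. ∎

Call $Y$ *tame* if $L_nY$ is overtly discrete for every $n$. By Proposition 6.1, a tame type satisfies $L_mY\simeq\|L_nY\|_m$ for $m\le n$. Also, $L_nY\simeq\|Y\|_n$ when $Y$ is overtly discrete.

**Lemma 6.2.** Tame types are closed under retracts, pushouts and sequential colimits. For tame $Y_i$,
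$$L_n(Y_1\sqcup_{Y_0}Y_2)\simeq\|L_nY_1\sqcup_{L_nY_0}L_nY_2\|_n,\qquad L_n\operatorname{colim}Y_i\simeq\operatorname{colim}L_nY_i.$$

*Proof.* The right-hand sides are overtly discrete $n$-types by Lemma 3.1, hence modal by Proposition 6.1. They have the required universal property for maps into modal types. The case of retracts follows from Lemma 3.1. ∎

Homotopic maps into a local type are equal, so $L_n$ inverts $\mathbb I$-homotopy equivalences. In particular, an inhabited convex subset of a real vector space is $L_n$-contractible. For an arbitrary convex set $C$, applying this to the fibres of $C\to\|C\|_{-1}$ gives $L_nC\simeq\|C\|_{-1}$.

**Spheres.** The sphere $\mathbb S^d$ is the union of two closed hemispheres. Each is isomorphic to $\mathbb D^d$, and they meet in $\mathbb S^{d-1}$. Induction from $\mathbb S^{-1}=\emptyset$ and Lemma 6.2 give
$$L_n\mathbb S^d\simeq\|\mathsf S^d\|_n.\tag{1}$$

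**Cells.** Let $N:\mathbb R^k\to\mathbb R$ be positively homogeneous and bounded above and below by positive multiples of the Euclidean norm. Call the pair $(\{N\le1\},\{N=1\})$ a *$k$-cell*.

Any two $k$-cells are isomorphic, by the radial map
$$x\mapsto\lim_j\frac{N(x)}{N'(x)+2^{-j}}\,x.$$
The bounds on $N$ and $N'$ make the sequence Cauchy. The required identities are closed, so they can be checked separately for $x=0$ and $|x|>0$. Simplices and prisms, with their boundaries, are cells.

**Polyhedra.** A finite simplicial complex $K$ is a decidable, downward closed family of decidable subsets of a finite set $V$, containing $\emptyset$. Its realisation is the compact Hausdorff space
$$|K|=\Big\{y\in\mathbb I^V:\ \sum_vy_v=1,\ \ \min_{v\in\tau}y_v=0\text{ for all }\tau\notin K\Big\}.$$
By (S1), this is the union of the closed simplices of $K$. Add the simplices one at a time in order of dimension. By (H2), each addition is a pushout along the boundary of a cell.

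By Lemma 6.2 and (1), $|K|$ is tame, and adding a $k$-simplex to $K'$ replaces $L_n|K'|$ by $\|L_n|K'|\sqcup_{\mathsf S^{k-1}}1\|_n$. This is the cell description in Theorem A(4).

**Presentations.** A *presentation* of $X$ consists of:

* a tower of finite sets $V_i$;
* decidable, reflexive, symmetric relations $R_i$ on $V_i$, preserved by the tower maps;
* a surjection $q:S=\lim V_i\to X$ with $q(s)=q(t)\iff\forall i\,R_i(s_i,t_i)$.

Its *nerve* $K_i$ consists of the subsets of $V_i$ whose elements are pairwise related.

Every compact Hausdorff space has a presentation. Take a cover $q:S\to X$ with $S\subseteq2^{\mathbb N}$ closed. The set $\{(s,t)\in S^2:qs=qt\}$ is closed in $(2^{\mathbb N})^2$, so it is an intersection of symmetric decidable sets $D_j$. Choose $m_j\ge j$ such that $D_j$ depends only on the first $m_j$ digits. For words $u,v$ of length $i$, let $R_i(u,v)$ say that $(u,v)$ satisfies every $D_j$ with $m_j\le i$. Put $V_i=\{u:R_i(u,u)\}$.

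**Proof of Theorem A(4).** Summing coordinates over fibres defines maps $|K_{i+1}|\to|K_i|$. Let $M=\lim|K_i|$. By Theorem A(3) and Proposition 6.1,
$$A^M\simeq\operatorname{colim}_iA^{|K_i|}\simeq\operatorname{colim}_iA^{L_n|K_i|}.$$
It suffices to construct $\pi:M\to X$ with merely inhabited convex fibres, since then $A^X\simeq A^M$.

For $\mu:M$, call $s:S$ *$\mu$-charged* if $\mu_i(s_i)>0$ for all $i$. A positive finite sum has a positive term. So, by dependent choice, every $v:V_i$ with $\mu_i(v)>0$ equals $s_i$ for some charged $s$. In particular charged points exist.

Two charged points are related at every level, so they have the same image under $q$. Define $\pi(\mu)$ to be this common image. The point mass at $s$ maps to $q(s)$, so $\pi$ is surjective.

Suppose $\pi\mu=\pi\nu=x$, and let $\rho$ be a convex combination of $\mu$ and $\nu$. If $\rho_i(v)>0$, then $\mu_i(v)>0$ or $\nu_i(v)>0$. In either case $v=s_i$ for some $s\in S_x$. Any two such vertices are related, so $\rho\in M$. Moreover, a $\rho$-charged point is related at every level to every point of $S_x$. Hence $\pi\rho=x$. ∎

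## 7. Paths and identity types

Call a subset $Z$ of a real vector space *good* if it has a cover $(C_i)_{i:\mathbb N}$ with the following properties:

* each $C_i\subseteq Z$ is convex and open in $Z$;
* for each intersection $C=C_{i_1}\cap\dots\cap C_{i_r}$ with $r\ge1$, the proposition $\|C\|_{-1}$ is open.

We call these finite intersections *pieces*.

**Lemma 7.1.** Open subsets of $\mathbb R^N$ are good. If $Z$ is good, so is $P_Z(z,z')$.

*Proof.* Let $U\subseteq\mathbb R^N$ be open. For each closed rational box $B$, put
$$C_B=\{x:\ x\in\operatorname{int}B\text{ and }B\subseteq U\}.$$
By (S4), the proposition $B\subseteq U$ is open, and the sets $C_B$ cover $U$. They are convex. It is decidable whether finitely many open rational boxes meet, so $U$ is good.

Now let $Z$ be good. Divide $\mathbb I$ into $r=2^m$ equal closed intervals $I_1,\dots,I_r$. For pieces $D_1,\dots,D_r$, put
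$$[D]=\{\gamma\in P_Z(z,z'):\ \gamma(I_k)\subseteq D_k\text{ for all }k\}.$$
This is a countable family of convex sets, open by (S4). Refining subdivisions shows that the family is closed under binary intersection.

By piecewise linear interpolation, $[D]$ is inhabited exactly when $z\in D_1$, $z'\in D_r$, and every $D_k\cap D_{k+1}$ is inhabited. This condition is open.

Finally, fix $\gamma$. By (S4), for each $t$ some interval $\{x:|x-t|\le2^{-m}\}$ is mapped into a single $C_i$. Lemma 2.1 makes $m$ independent of $t$. So $\gamma$ lies in some $[D]$. ∎

Let $\mathcal U_n$ be the type of $\mathbb I$-local $n$-types in a universe. It is an $(n+1)$-type.

**Lemma 7.2.** A good set $Z$ is tame. Moreover, let $F:Z\to\mathcal U_n$ be a family such that, for every piece $C$ and every $c\in C$, there is an element of $\prod_{z\in C}(F(c)\simeq F(z))$. Then $F$ factors through $\eta:Z\to L_{n+1}Z$.

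*Proof.* For $Y\subseteq Z$, let $\operatorname{Ext}(Y)$ be the fibre over $F|_Y$ of
$$(L_{n+1}Y\to\mathcal U_n)\longrightarrow(Y\to\mathcal U_n).$$
The identity types of $\mathcal U_n$ are types of equivalences between modal types, so they are modal. By (H3), the displayed map is an embedding. Hence $\operatorname{Ext}(Y)$ is a proposition.

Say that $Y$ has property $(*)$ if it is tame and $\operatorname{Ext}(Y)$ holds.

A piece $C$ is tame, because $L_mC\simeq\|C\|_{-1}$ is open. Also,
$$\operatorname{Ext}(C)\simeq\big(\|C\|_{-1}\to E(F|_C)\big).$$
To construct such a function, assume $\|C\|_{-1}$. Then $E(F|_C)\simeq\operatorname{Ext}(C)$ is a proposition, so we may pick $c\in C$. The hypothesis on $F$ now supplies an element. Thus pieces have $(*)$.

Suppose $Y_1$, $Y_2$ and $Y_1\cap Y_2$ have $(*)$. By (H2) and Lemma 6.2, their union is tame. Since $\mathcal U_n$ is an $(n+1)$-type, the same results identify $\operatorname{Ext}(Y_1\cup Y_2)$ with the pullback of three contractible $\operatorname{Ext}$-types. So the union has $(*)$. In the same way, $(*)$ passes to increasing unions.

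A union of $m$ pieces meets a further piece in a union of $m$ pieces. By induction, every finite union of pieces has $(*)$, and therefore so does $Z$. Taking $F$ constant shows that tameness holds unconditionally. ∎

If $A$ is local, then $P_A(a,a')\simeq(a=a')$. So composition with $\eta$ defines a map
$$\delta:P_Y(y,y')\to(\eta y=_{L_nY}\eta y'),$$
natural in $Y$. It preserves constant paths and concatenation; by locality, it is enough to check the latter on constant paths in $L_nY$.

**Theorem 7.3.** Let $Y$ be a retract of a good set, and let $n\ge0$. Then $\delta$ induces an equivalence
$$L_{n-1}P_Y(y,y')\simeq(\eta y=_{L_nY}\eta y').$$

*Proof.* A retract of an equivalence is an equivalence, so by naturality we may assume $Y$ is good. Fix $y$, and put $F(z)=L_nP_Y(y,z)$. These types are overtly discrete by Lemmas 7.1 and 7.2.

If $c,z$ lie in one piece, appending the segment from $c$ to $z$ is a homotopy equivalence $P_Y(y,c)\to P_Y(y,z)$. Its inverse appends the reverse segment. So Lemma 7.2 gives $G:L_{n+1}Y\to\mathcal U_n$ with $G\circ\eta=F$. For the rest of this proof, $\eta$ is the unit of $L_{n+1}$.

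Put $W=\sum_wG(w)$. Since $\eta$ is surjective, $W$ is overtly discrete. By (H3), both maps in
$$\sum_zP_Y(y,z)\longrightarrow\sum_zF(z)\longrightarrow W$$
have $L_n$-contractible fibres. The first type is $L_n$-contractible, by shrinking paths to their starting point. Therefore $\|W\|_n\simeq L_nW\simeq1$.

Let $g_0:G(\eta y)$ be the class of the constant path. Transport of $g_0$ defines
$$\varepsilon_w:(\eta y=w)\to G(w).$$
The total map of $\varepsilon$ is $1\to W$, which is $(n-1)$-connected because $W$ is $n$-connected. Hence each $\|\varepsilon_w\|_{n-1}$ is an equivalence.

By (H3), the map $\delta$ for $L_{n+1}$ extends first to $F(z)$, and then to a family $\delta_w:G(w)\to(\eta y=w)$. It sends $g_0$ to $\mathrm{refl}$. Path induction gives $\delta_w\circ\varepsilon_w=\mathrm{id}$. So $\|\delta_w\|_{n-1}$ is an equivalence too.

Take $w=\eta y'$. By tameness, $\|F(y')\|_{n-1}\simeq L_{n-1}P_Y(y,y')$. The type $\|\eta y=\eta y'\|_{n-1}$ is the corresponding identity type of $\|L_{n+1}Y\|_n\simeq L_nY$. Under these identifications, $\|\delta_w\|_{n-1}$ is the map in the statement. ∎

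**Proof of Theorem B(1) and B(2).** By Lemmas 7.1, 7.2 and 6.2, retracts of good sets are tame, include all ENRs, and are closed under $P(-,-)$. Together with (1), this proves B(1).

For such a set $Y$, the case $n=0$ of Theorem 7.3 identifies $L_0Y$ with the set of path components. Write $\Omega_{\rm top}Y=P_Y(y,y)$. Iterating the theorem gives
$$L_{n-k}\Omega_{\rm top}^kY\simeq\Omega^kL_nY\qquad(k\le n).$$
Taking set truncations gives $\pi_k^{\rm top}(Y)\cong\pi_k(L_nY)$. For $k\ge1$ this is a group isomorphism, because $\delta$ preserves concatenation. For spheres, apply (1) with $n=k$. ∎

The sphere $\mathbb S^d$ is an ENR, as a retract of $\{x:|x|>0\}$. To see that $|K|$ is an ENR, define on $\mathbb R^V$
$$\theta(y)=\max\Big(0,\ \max_{\tau\notin K}\min_{v\in\tau}y_v\Big),\qquad r_v(y)=\max(0,\,y_v-\theta(y)).$$
Then $r/\sum_vr_v$ retracts the open set $\{\sum_vr_v>0\}$ onto $|K|$.

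## 8. Homotopy classes of maps

**Lemma 8.1.** Let $Y$ be a retract of a good set, let $n\ge-1$, and let $(B,\partial B)$ be a $k$-cell with $k\le n+1$. For any $g:B\to L_nY$, every lift of $g|_{\partial B}$ along $\eta$ merely extends to a lift of $g$.

*Proof.* We use induction on $k$. For $k=0$, this is the surjectivity of $\eta$.

For $k\ge1$, take $B=B^k$ to be the unit ball of the $\ell^1$-norm, and consider
$$c:[-1,1]\times B^{k-1}\to B^k,\qquad c(t,x)=(t,(1-|t|)x).$$
We claim that $c$ exhibits $B^k$ as the pushout of
$$\{\pm1\}\leftarrow\{\pm1\}\times B^{k-1}\to[-1,1]\times B^{k-1}.$$

Fix $b=(t,y)\in B^k$. Let $Q$ be the proposition $|t|=1$, and put $F=c^{-1}(b)$. The fibre of the comparison map over $b$ is the join $Q*F$. The closed propositions $Q\vee\|F\|_{-1}$ and $Q\vee(u=v)$, for $u,v:F$, hold by the case distinction $|t|=1$ or $|t|<1$.

The first proposition shows that $Q*F$ is merely inhabited. If $Q$ holds, the join is contractible. In general $Q*(-)$ is a left exact modality [12], so the identity type between the images of $u$ and $v$ is $Q*(u=v)$. This is contractible by the second proposition. Every point of $Q*F$ merely comes from $Q$ or from $F$, so the claim follows. The same argument applies with $\partial B^{k-1}$ and $\partial B^k$.

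Consequently, naturally in any type $W$,
$$W^{B^k}\simeq\sum_{w,w'}P_W(w,w')^{B^{k-1}},\qquad W^{\partial B^k}\simeq\sum_{w,w'}P_W(w,w')^{\partial B^{k-1}}.$$
Our lifting problem thus becomes a lifting problem for a $(k-1)$-cell along a map
$$P_Y(y,y')\to P_{L_nY}(\eta y,\eta y').$$
By Theorem 7.3 this map is the unit of $L_{n-1}$. Its source is a retract of a good set. The induction hypothesis applies. ∎

**Proof of Theorem B(3).** Since $L_nY$ is local, $f\mapsto\eta f$ defines a map
$$[X,Y]\to\|X\to L_nY\|_0\simeq\|L_nX\to L_nY\|_0.$$

To prove surjectivity, lift a map $X\to L_nY$ one simplex at a time, using Lemma 8.1 and (H2).

To prove injectivity, suppose $\eta f=\eta f'$. Then $f$ and $f'$ give a lift of $(x,t)\mapsto\eta f(x)$ over $X\times\{0,1\}$. Extend this lift over the prisms $\Delta\times\mathbb I$ in order of dimension. They are cells of dimension at most $n+1$, so Lemma 8.1 applies. The result is a homotopy from $f$ to $f'$. ∎

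## 9. Proof of Theorem C

We follow the classical argument [8]. Put $A=K(G,d-1)$, which is local by Proposition 6.1.

For a fibre $F$ of $p$, we have $\pi_j(A^F)=H^{d-1-j}(F,G)$ for $0\le j\le d-1$. The hypothesis and Whitehead's theorem for truncated types show that $A\to A^F$ is an equivalence. Put $\Gamma'=p^{-1}(\mathbb S^{d-1})$. Composition with $p$ then gives
$$A\simeq A^{\mathbb D^d}\simeq A^\Gamma,\qquad A^{\mathbb S^{d-1}}\simeq A^{\Gamma'}.$$

The existence of a coincidence is a closed proposition by (S4), so we may argue by contradiction. Suppose there is none. Then
$$\varphi=\frac{p-f}{|p-f|}:\Gamma\to\mathbb S^{d-1}$$
is defined.

For $\gamma\in\Gamma'$ and $t:\mathbb I$, the vector $p(\gamma)-tf(\gamma)$ is nonzero. Indeed, if it were zero, then $1=t|f(\gamma)|$, forcing $t=1$ and $p(\gamma)=f(\gamma)$. Normalising this vector gives a homotopy from $p|_{\Gamma'}$ to $\varphi|_{\Gamma'}$.

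Let $u:\mathbb S^{d-1}\to A$. The map $u\varphi$ is constant because $A\simeq A^\Gamma$. Hence $u\circ p|_{\Gamma'}$ is constant, and so $u$ is constant. By (1), every map $\mathsf S^{d-1}\to K(G,d-1)$ is therefore constant. This forces $G=0$, a contradiction. ∎

Taking $p$ to be the identity gives Brouwer's theorem. Taking $\Gamma\subseteq\mathbb D^d\times\mathbb D^d$ closed, with its two projections, gives a fixed point for every closed relation with acyclic values. Theorem A(4) expresses acyclicity in terms of finite nerves.

## 10. The hypotheses on coefficients

**Enumerability cannot be omitted.** By [1], there is a surjection $\mathbb N_\infty+\mathbb N_\infty\to\mathbb N_\infty$ with no section, which is injective on each summand. Its fibres have decidable equality. So Theorem A(2) fails for sets that are only assumed to have open equality.

**Open equality cannot be replaced by $\mathbb I$-locality.** The group $\operatorname{Aut}(\mathbb N)$ is $\mathbb I$-local, but $H^1(\mathbb I,\operatorname{Aut}(\mathbb N))$ is nontrivial.

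To see this, put $F(t)=\mathbb N+(t>0)$. An open proposition is merely equivalent to a decidable subset of $\mathbb N$, so each $F(t)$ is merely equivalent to $\mathbb N$. Suppose there were a family of equivalences $e_t:F(t)\simeq\mathbb N$. Each map $t\mapsto e_t(\mathrm{inl}\,k)$ would be constant, so $e_0\circ\mathrm{inl}=e_1\circ\mathrm{inl}$. The first of these maps is surjective and the second is not, a contradiction.

Thus $B\operatorname{Aut}(\mathbb N)$ is not $\mathbb I$-local. In particular, a family of local types need not descend to the shape merely because its fibres are all equivalent to $\mathbb N$. This differs from the real-cohesive setting [10], and is why Lemma 7.2 is needed.

**Truncation.** All our results hold for every finite $n$. I do not prove that the untruncated $\mathbb I$-localisation of $\mathbb S^d$ is $\mathsf S^d$. This would follow from Proposition 6.1 and the hemisphere decomposition if $\mathsf S^d$ were assumed to be the limit of its truncations. Theorems A–C do not use that assumption.
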